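# Determinants of Basic Bilateral Sums and Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond the ${}_1\psi_1$ and the ${}_6\psi_6$, basic bilateral series are transformed rather than summed. We show that the summation theorems survive as determinant evaluations. This holds on every lattice with a finite symmetry group, and in particular on every root system, with arbitrarily many parameters. The determinant is a rational function times a finite product of $q$-shifted factorials, whose exponents we give explicitly. The same evaluation holds for integrals of Ramanujan and Askey–Wilson type. The proof compares the two sides when $q$ is a root of unity. Under a simple inequality we also find the rational factor, and this extends Gustafson's $G_2$ sum to any number of parameters.

**Running title:** Determinants of Bilateral Sums

*2020 Mathematics Subject Classification:* Primary 33D67, Secondary 33D05, 39A13

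*Key words and phrases.* Bilateral series, Jackson integrals, $q$-beta integrals, root systems, determinants, roots of unity.

## 1. Introduction.

Two basic bilateral series are known to be summable with all their parameters free. Let $0<q<1$, $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$ and $(a;q)_n=(a;q)_\infty/(aq^n;q)_\infty$, with the contracted notation of [8]. The first is Ramanujan's ${}_1\psi_1$,
$$
\sum_{n\in\mathbb Z}(-zx)^nq^{\binom n2}(axq^n,bq^{-n}/x;q)_\infty=(q,zx,q/zx;q)_\infty\frac{(ab/q;q)_\infty}{(a/z,bz/q;q)_\infty},\tag{1.1}
$$
where $|a|<|z|<q/|b|$. For the second put
$$
s_j(x)=\sum_{n\in\mathbb Z}q^{mn^2}x^{2mn}(x^jq^{jn}-x^{-j}q^{-jn})\prod_{i=1}^{2m}(a_ixq^n,a_iq^{-n}/x;q)_\infty,\tag{1.2}
$$
and let $\theta_j(x)$ be its value when all $a_i=0$. For $m=2$, Bailey's ${}_6\psi_6$ sum reads
$$
s_1(x)=\theta_1(x)\,\frac{\prod_{i<j}(a_ia_j/q;q)_\infty}{(a_1a_2a_3a_4/q^3;q)_\infty}.\tag{1.3}
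$$

Ismail and Rahman [12] cut the line into unit intervals and obtained from (1.1) and (1.3) the integrals of Ramanujan, Askey and Roy, Askey, and Ismail and Masson [11]. They remarked that the summation formulas stop there. For $m>2$, $s_1$ is a very-well-poised ${}_{2m+2}\psi_{2m+2}$, for which one has Slater's transformations [8, Chapter 5]. The product nevertheless persists in the determinant
$$
\det_{1\le j,k<m}[s_j(x_k)]=\det_{1\le j,k<m}[\theta_j(x_k)]\;\frac{\prod_{i<j}(a_ia_j/q;q)_\infty}{(q^{1-2m}a_1\cdots a_{2m};q)_\infty},\tag{1.4}
$$
which is the one-dimensional case of a formula of Aomoto and Ito [3].

Summation formulas on root systems were found by Gustafson [9], Aomoto [2], Macdonald [19] and Ito [13]. Determinants of larger size were evaluated for type $A$ by Tarasov and Varchenko [20] and Ito and Noumi [15], and for type $BC$ in [3, 14]. Those proofs use constructions special to the type. For ordinary Euler integrals there are general determinant theorems, due to Varchenko [22] and to Loeser and Sabbah [18]. Our purpose is to prove a general theorem of this kind for basic bilateral series with symmetry.

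Let $Y$ be a lattice, $P$ its dual, and $T=\mathrm{Hom}(P,\mathbb C^*)$. We write $x^\mu$ for the value of $x\in T$ at $\mu\in P$, and define $q^\lambda\in T$ by $(q^\lambda)^\mu=q^{\mu(\lambda)}$. Let $W$ be a finite group of automorphisms of $Y$, and $\epsilon:W\to\{\pm1\}$ a character.

Fix a finite list of $W$-orbits in $P\setminus\{0\}$, repetitions allowed. We assume that it spans $P\otimes\mathbb Q$ and that each orbit occurs as often as its negative. Sums and products over $\mu$ run through the members of these orbits, which we call the weights. Each orbit in the list has its own parameter, and $a_\mu$ is the parameter of the orbit containing $\mu$. Put
$$
K(\lambda,\lambda')=\tfrac12\sum_\mu\mu(\lambda)\mu(\lambda'),\qquad K\lambda=\sum_{\mu(\lambda)>0}\mu(\lambda)\,\mu\in P.\tag{1.5}
$$
Suppose that $Q(\lambda)=\frac12K(\lambda,\lambda)+\ell(\lambda)$ is integer valued for some $W$-invariant linear form $\ell$. Let $\lambda\mapsto z^\lambda$ be a $W$-invariant homomorphism from $Y$ to the Laurent monomials in further variables $z$, of which there may be none. Set
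$$
\gamma(\lambda)=(-1)^{K(\lambda,\lambda)}q^{Q(\lambda)}z^\lambda.\tag{1.6}
$$
For a Laurent polynomial $f$ on $T$ our series is
$$
S_f(x)=\sum_{\lambda\in Y}\gamma(\lambda)x^{K\lambda}f(xq^\lambda)\prod_\mu(a_\mu x^\mu q^{\mu(\lambda)};q)_\infty,\tag{1.7}
$$
and $\Theta_f$ denotes the theta function obtained at $a=0$. As in (1.1), each pair of opposite weights stands for a quotient $(bx^\mu;q)_{\mu(\lambda)}/(cx^\mu;q)_{\mu(\lambda)}$.

We say that $f$ has parity $\epsilon$ if $wf=\epsilon(w)f$. For each $W$-orbit on $P/KY$ choose a representative $\xi\in P$, form $f=\sum_w\epsilon(w)x^{w\xi}$, and discard it if $\Theta_f=0$. Call the remaining polynomials $f_1,\dots,f_N$.

The chief example is the following. Take for $Y$ the coroot lattice of an irreducible root system, for $W$ the Weyl group and for $\epsilon$ the sign. Take the nonzero weights of any nontrivial self-dual representation. Then $K$ is $k$ times the form in which short coroots have square length 2. The number $k$ is an integer except possibly in type $C$ (including $A_1$), where we assume it, and we take $\ell=0$. The $\xi$ are then the strictly dominant weights with $\xi(\theta^\vee)<k$, where $\theta$ is the highest root. So $N$ is the number of integrable highest weights of level $k-h^\vee$.

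Following [11, 12] we treat sums and integrals together. Call a complex Radon measure $\psi$ on $T$ admissible if
$$
d\psi(xq^\lambda)=\gamma(\lambda)x^{K\lambda}\,d\psi(x),\qquad\lambda\in Y.\tag{1.8}
$$
Point masses on $xq^Y$ give the series (1.7). Densities on $xq^{Y\otimes\mathbb R}$ give integrals of Ramanujan's type, with an arbitrary periodic factor. Let $u$ run through the monomials $a^dz^e$ of degree $|u|\ge1$ in $a$. Our main result is this.

*There are integers $c_u$, almost all zero, and a rational function $\rho(a,z,q)$ equal to 1 at $a=0$, such that for all admissible $\psi_1,\dots,\psi_N$ and all small $a$,*
$$
\det_{i,j}\int f_i(x)\prod_\mu(a_\mu x^\mu;q)_\infty\,d\psi_j(x)=\rho\,\prod_u(u;q)_\infty^{c_u}\;\det_{i,j}\int f_i\,d\psi_j .\tag{1.9}
$$

The exponents need some notation. Let $T_0$ be the finite set of $s\in T$ with $(-1)^{K(\lambda,\lambda)}z^\lambda s^{K\lambda}=1$ for all $\lambda$. For $w\in W$ let $V_w\subset Y\otimes\mathbb R$ be its fixed space, $Y_w$ the orthogonal projection of $Y$ to $V_w$, and $\bar\mu$ the restriction of $\mu$ to $V_w$. For a set $I$ of weights, $G(I)$ is the Gram determinant of the $\bar\mu$, $\mu\in I$, in the inner product dual to $K$, with $G(\emptyset)=1$.

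A *circuit* is a vector $n=(n_\mu)$ of nonnegative integers with $\sum n_\mu\bar\mu=0$, whose support $C$ is a minimal linearly dependent set on $V_w$. For a circuit $n$, and for $0\ne\lambda\in Y_w$, put
$$
g_w(n)=\frac{G(C\setminus\{\nu\})}{n_\nu^2},\qquad h_w(\lambda)=\frac1{K(\lambda,\lambda)}\,\frac{\det K_\lambda}{\det K},\qquad K_\lambda=\tfrac12\sum_{\mu(\lambda)=0}\mu\otimes\mu .
$$
By Cramer's rule $g_w(n)$ does not depend on $\nu\in C$. The two determinants in $h_w$ are taken on the orthogonal complement of $\lambda$ in $V_w$.

*With $\mathrm{Li}_2(u)=\sum_{n\ge1}u^n/n^2$, the exponents are given by*
$$
\begin{aligned}
\sum_uc_u\mathrm{Li}_2(u)=\frac1{|W|}\sum_{w\in W}\epsilon(w)\sum_{\substack{s\in T_0\\ ws=s}}\Big\{&\sum_{n}g_w(n)\prod_\mu(a_\mu s^\mu)^{n_\mu}\\
&-\sum_{0\ne\lambda\in Y_w}h_w(\lambda)\prod_{\mu(\lambda)<0}(-a_\mu s^\mu)^{-\mu(\lambda)}\Big\}.
\end{aligned}\tag{1.10}
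$$
In the last product the factors belonging to one $w$-cycle of weights have equal bases, and their exponents add up to an integer.

*If every exponent $\xi$ occurring in the $f_i$ satisfies*
$$
\xi(\lambda)+\ell(\lambda)+\tfrac14\sum_\mu|\mu(\lambda)|>0,\qquad0\ne\lambda\in Y,\tag{1.11}
$$
*then*
$$
\rho\,\prod_u(u;q)_\infty^{c_u}=\prod_u(q^{1-|u|}u;q)_\infty^{c_u}.\tag{1.12}
$$

Outside (1.11) we have no closed form for $\rho$, although §5 reduces it to a finite computation. A statement valid for all choices of the $f_i$ must allow such a factor, since changing them multiplies the left side of (1.9) by a rational function.

In §2 we set up the contiguous relations, in the manner of Aomoto's $q$-de Rham cohomology [1, 4]. In §3 we compute their determinant at roots of unity, and §4 evaluates the result. Formula (1.9) is proved in §5, together with its analogue for Askey–Wilson integrals. In §6 we prove (1.12) and work out the case of $G_2$.

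Testing a $q$-difference equation at roots of unity is the idea of Di Vizio's curvature criterion [5, 6]. Related uses of it occur in the work of Kontsevich and Soibelman [16], of Garoufalidis, Scholze, Wheeler and Zagier [7], and of Koroteev and Smirnov [17]. The proofs below do not depend on these results.

## 2. The Contiguous Relations.

Write
$$
E=E(a)=\prod_\mu(a_\mu x^\mu;q)_\infty,\qquad(\tau_\lambda F)(x)=\gamma(\lambda)x^{K\lambda}F(xq^\lambda).\tag{2.1}
$$
The $\tau_\lambda$ define an action of $Y$, with $w\tau_\lambda w^{-1}=\tau_{w\lambda}$, and $S_f=\sum_\lambda\tau_\lambda(Ef)$.

For $|v|\le\delta$ and $n\ge0$ we have $|(vq^n;q)_\infty|\le C_\delta$ and $|(vq^{-n};q)_\infty|\le C_\delta(2\delta)^nq^{-n(n+1)/2}$. By (1.5) the quadratic powers of $q$ in (1.7) then cancel. So the term of index $\lambda$ is at most a constant times
$$
C^{\|\lambda\|}(2\delta)^{\sum_{\mu(\lambda)<0}|\mu(\lambda)|},
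$$
with $C$ independent of $\delta$. Since the weights span, (1.7) converges absolutely and uniformly for $x$ in a compact set and $a$ near 0. If $\Omega$ is a relatively compact fundamental domain for $q^Y$ in $T$, the device of [12] gives
$$
\int_TEf\,d\psi=\int_\Omega S_f\,d\psi .\tag{2.2}
$$

We now regard $q,z,a$ as indeterminates. Let $R=\mathbb Q[q^{\pm1},z^{\pm1}]$, and let $M_0$ be the quotient of the Laurent polynomial ring $R[P]$ by all $(\tau_\lambda-1)R[P]$. Writing $[F]$ for the class of $F$, we have
$$
[x^{\nu+K\lambda}]=\gamma(\lambda)^{-1}q^{-\nu(\lambda)}[x^\nu].\tag{2.3}
$$
Thus $M_0$ is free on the $[x^\xi]$, where $\xi$ runs through a set $\Xi$ of representatives of $P/KY$. The function $\Theta_F$ depends only on $[F]$ and determines it.

The group $W$ permutes the lines $R[x^\xi]$. The stabilizer of a line acts on it by units of finite order, hence by $\pm1$. So $[f_1],\dots,[f_N]$ form a basis of the part of $M_0$ of parity $\epsilon$.

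By Euler's expansion, $E$ is a power series in $a$ with coefficients in $\mathbb Q(q)[P]$. Taking classes term by term defines a matrix $\mathsf S$ by
$$
[Ef_i]=\sum_j\mathsf S_{ij}(a)[f_j],\qquad\mathsf S(0)=I.\tag{2.4}
$$
Then $S_{f_i}=\sum_j\mathsf S_{ij}\Theta_{f_j}$, and the $\mathsf S_{ij}$ converge near $a=0$ because the $\Theta_{f_j}$ are linearly independent. By (2.2), formula (1.9) follows from the power series identity
$$
D(a):=\det\mathsf S(a)=\rho\prod_u(u;q)_\infty^{c_u}.\tag{2.5}
$$

Let $\mathcal A=R[P][[a]]$. The operators
$$
\sigma_\lambda=E^{-1}\tau_\lambda E=\prod_\mu(a_\mu x^\mu;q)_{\mu(\lambda)}^{-1}\;\tau_\lambda\tag{2.6}
$$
preserve $\mathcal A$ and reduce to $\tau_\lambda$ at $a=0$. Put $M=\mathcal A/\sum_\lambda(\sigma_\lambda-1)\mathcal A$; it is enough to let $\lambda$ run through a basis of $Y$.

*The module $M$ is free over $R[[a]]$ on the $x^\xi$, $\xi\in\Xi$.* They span it, by successive approximation in the degree in $a$. They are independent, because $F\mapsto[EF]$ annihilates the relations and the $[Ex^\xi]$ reduce to a basis at $a=0$.

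The part of $M$ of parity $\epsilon$ is a direct summand, and so it is free on $f_1,\dots,f_N$. The coordinates $r_j$ of an element $F$ of this part are characterized by $[EF]=\sum r_j[Ef_j]$.

Let $\mathcal R\subset R[[a]]$ consist of the quotients of polynomials whose denominator equals 1 at $a=0$. *The coordinates of a Laurent polynomial lie in $\mathcal R$.* To see this, put
$$
A_\lambda=\prod_{\mu(\lambda)>0}(a_\mu x^\mu q^{-\mu(\lambda)};q)_{\mu(\lambda)}.
$$
Applying $\sigma_\lambda$ to $x^\nu A_\lambda$ gives the relation
$$
x^\nu A_\lambda\equiv\gamma(\lambda)q^{\nu(\lambda)}x^{\nu+K\lambda}A_{-\lambda}.\tag{2.7}
$$
Let $\lambda\ne0$. By (1.5), every exponent in (2.7) is either $\nu$ or $\nu+\beta$, where $\beta$ is a nonempty sum of weights positive on $\lambda$. For fixed $\lambda$ there are finitely many such $\beta$. The coefficient of $x^\nu$ is 1 on the left, and a monomial of positive degree in $a$ on the right. So (2.7) expresses $x^\nu$ over $\mathcal R$ in terms of the $x^{\nu+\beta}$.

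We choose $\lambda$ so that this shortens $\nu$, as in the window arguments of [10]. Give $P$ the norm dual to $K$. The vector $y=-K^{-1}\nu$ lies in a closed chamber of the hyperplanes $\mu=0$. Fix generators $\lambda_i\in Y$ for each of these finitely many cones, and write $y=\sum t_i\lambda_i$ with $t_i\ge0$. Let $t$ be the largest coefficient and $\lambda$ the corresponding generator. Then $t\ge c\|\nu\|$ for a constant $c>0$, and $\mu(y)\ge t$ whenever $\mu(\lambda)>0$. Hence
$$
\|\nu+\beta\|^2\le\|\nu\|^2-2t+\|\beta\|^2<\|\nu\|^2
$$
for all but finitely many $\nu$.

The quotient of $\mathcal R[P]$ by the relations (2.7) is therefore finitely generated, and at $a=0$ it is $M_0$. The parameters $a$ lie in the Jacobson radical of $\mathcal R$. By Nakayama's lemma the quotient is generated by the $x^\xi$, and its part of parity $\epsilon$ by the $f_j$. This proves the assertion.

Finally, $E(a)=\kappa_mE(q^ma)$, where $\kappa_m=\prod_\mu(a_\mu x^\mu;q)_m$. Reduce $\kappa_mf_i$ in the module $M$ with $a$ replaced by $q^ma$. This gives matrices $B_m$ over $\mathcal R$ with
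$$
\mathsf S(a)=B_m(a)\,\mathsf S(q^ma),\qquad B_m(a)=B(a)B(qa)\cdots B(q^{m-1}a),\qquad B=B_1 .\tag{2.8}
$$
The case $m=1$ continues $\mathsf S$ meromorphically in $a$.

## 3. Case of a Root of Unity.

Consider the equations
$$
(-1)^{K(\lambda,\lambda)}z^\lambda X^{K\lambda}=\prod_\mu(1-a_\mu X^\mu)^{\mu(\lambda)},\qquad\lambda\in Y,\tag{3.1}
$$
which are of the kind studied by Teleman and Woodward [21]. At $a=0$ their solutions are the points of $T_0$, and these are simple. Each $s\in T_0$ therefore extends to a unique solution $X_s$, holomorphic near $a=0$, and $wX_s=X_{ws}$. Put
$$
L(a,z)=\frac1{|W|}\sum_w\epsilon(w)\sum_{\substack{s\in T_0\\ws=s}}\sum_\mu\log(1-a_\mu X_s^\mu).\tag{3.2}
$$
We shall show that for every $m\ge1$ and every primitive $m$-th root of unity $\zeta$,
$$
\log\det B_m\big|_{q=\zeta}=L(a^m,z^m),\tag{3.3}
$$
where each variable is raised to the $m$-th power. The case $m=1$ shows that $L\in\mathbb Q[z^{\pm1}][[a]]$.

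**Proof of (3.3).** Set $q=\zeta$ and give $z$ nonzero complex values. The coordinates of each $x^\nu$ lie in $R[[a]]$, so they can be specialized, and they still annihilate the relations. Hence the quotient $M_\zeta$ of $\mathbb C[P][[a]]$ by the specialized relations is free on the $x^\xi$.

Multiplication by an element of $\mathcal Z=\mathbb C[mP][[a]]$ now commutes with every $\sigma_\lambda$, so $M_\zeta$ is a $\mathcal Z$-module. Also $\kappa_m=\prod(1-a_\mu^mx^{m\mu})$ lies in $\mathcal Z$. The matrix $B_m$ represents multiplication by $\kappa_m$ on the part of $M_\zeta$ of parity $\epsilon$.

Since $Q(m\lambda)=mQ(\lambda)+\binom m2K(\lambda,\lambda)$ and $\zeta^{\binom m2}=(-1)^{m-1}$, we have $\gamma(m\lambda)=(-1)^{K(\lambda,\lambda)}z^{m\lambda}$. Moreover $(v;\zeta)_{mn}=(1-v^m)^n$ for all integers $n$. Thus $\sigma_{m\lambda}$ is multiplication by
$$
(-1)^{K(\lambda,\lambda)}z^{m\lambda}x^{mK\lambda}\prod_\mu(1-a_\mu^mx^{m\mu})^{-\mu(\lambda)},
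$$
and it acts as the identity on $M_\zeta$. So $X=x^m$ satisfies (3.1) on $M_\zeta$, with parameters $a^m,z^m$. By Hensel's lemma $M_\zeta$ is a direct sum of free $\mathbb C[[a]]$-modules $M_s$, one for each solution, on which $x^m$ acts as $X_s$.

The rank of $M_s$ can be read off at $a=0$. There $M_s$ is the space of coinvariants of $Y/mY$ acting on the functions on $\{x:x^m=s\}$. That group permutes these points simply transitively, so the rank is one.

An element $w$ permutes the $M_s$ as it permutes the points $s$. On each summand that it fixes, it acts by a root of unity. We claim that these roots of unity all equal 1.

The trace of $w$ on $M$ is a sum of roots of unity and lies in $R[[a]]$, so it is a constant. At $q=1$ the module is the algebra of functions on the solutions of (3.1). The constant is therefore the number of points of $T_0$ fixed by $w$, whatever the value of $z$. At $q=\zeta$ the same trace is a sum of exactly that many roots of unity. So each of them is 1.

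Consequently the trace of $w\log\kappa_m$ on $M_\zeta$ is $\sum_{ws=s}\sum_\mu\log(1-a_\mu^mX_s^\mu)$. Averaging against $\epsilon$ gives the trace of $\log\kappa_m$ on the part of parity $\epsilon$. This is (3.3).

## 4. Evaluation of the Exponents.

We now show that the right side of (1.10) equals $\sum c_u\mathrm{Li}_2(u)$ for finitely many rational numbers $c_u$, and that
$$
L(a,z)=\sum_uc_u\,|u|\log(1-u).\tag{4.1}
$$
The computation is a form of Lagrange inversion.

**Proof of (4.1).** We must show that $-L$ arises from the right side of (1.10) on multiplying each term by its degree in $a$. Pair each orbit with an opposite one, possibly itself. It suffices to take the $z$ on the unit circle and $a$ small, with paired parameters complex conjugate.

Fix $w$, and fix $s\in T_0$ with $ws=s$. For $y\in V_w$ put
$$
v_\mu=a_\mu s^\mu e^{2\pi i\mu(y)},\qquad p_\mu=\frac{v_\mu}{1-v_\mu},\qquad\Phi(y)=Ky-\frac1{2\pi i}\sum_\mu\mu\log(1-v_\mu).
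$$
The $v_\mu$ are constant on $w$-cycles, and $\Phi(y)$ is a real $w$-invariant covector. We identify such covectors with $V_w^*$. Then $\Phi$ is a diffeomorphism from $V_w$ to $V_w^*$, with
$$
\Phi'=K+\sum_\mu p_\mu\,\bar\mu\otimes\bar\mu,\qquad\Phi(y+\lambda)=\Phi(y)+K\lambda\quad(\lambda\in Y\cap V_w).
$$
The point $se^{2\pi iy}$ solves (3.1) exactly when $\Phi(y)\in P$. The solutions so obtained are the $X_{s'}$ with $s'\in T_0\cap se^{2\pi iV_w}$.

Let $F=\sum_\mu\log(1-v_\mu)$, and expand $F\circ\Phi^{-1}$ in a Fourier series. The lattice $P\cap V_w^*$ is dual to $Y_w$. So the mean of $F$ over these solutions is
$$
\sum_{\lambda\in Y_w}I_\lambda,\qquad I_\lambda=\int F\,e^{2\pi i\Phi(y)(\lambda)}\,\frac{\det\Phi'}{\det K}\,dy,\tag{4.2}
$$
where $dy$ is the probability measure on $V_w/(Y\cap V_w)$. Summing (4.2) over all $s$ fixed by $w$ gives the inner sum in (3.2).

First let $\lambda=0$. By the Cauchy–Binet formula,
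$$
\det\Phi'/\det K=\sum_IG(I)\prod_{\mu\in I}p_\mu,
$$
where $I$ runs through the independent sets. Multiply by $\log(1-v_\nu)$ and expand. A term of mean different from zero requires $\nu\notin I$ and a circuit $n$ with support $I\cup\{\nu\}$. Its coefficient is $-G(I)/n_\nu=-n_\nu g_w(n)$. Summing over $\nu$, we get
$$
I_0=-\sum_n\Big(\sum_\mu n_\mu\Big)g_w(n)\prod_\mu(a_\mu s^\mu)^{n_\mu}.
$$

Now let $\lambda\ne0$, and choose $\eta\in V_w^*$ with $\eta(\lambda)=1$. Integrate by parts in the variable $\Phi$, in the direction $\eta$. Since $dF=-2\pi i\sum p_\mu\bar\mu$, we obtain
$$
I_\lambda=\int e^{2\pi iK(\lambda,y)}\prod_\mu(1-v_\mu)^{-\mu(\lambda)}\,H\,dy,
$$
where
$$
H=\frac1{\det K}\,\frac{d}{d\varepsilon}\det\Big(K+\sum_\mu p_\mu(\bar\mu+\varepsilon\eta)\otimes\bar\mu\Big)\Big|_{\varepsilon=0}.
$$
The weights of one $w$-cycle contribute a matrix of rank at most one, so $H$ has degree at most one in their common value $p_\mu$. For a cycle with $\mu(\lambda)<0$, the integrand is therefore a polynomial in $v_\mu$. Its degree is at most the sum of $|\mu(\lambda)|$ over the cycle.

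Expand the integrand in the $v_\mu$ and evaluate the frequency of each term at $\lambda$. The value is at least $K(\lambda,\lambda)-\sum_{\mu(\lambda)<0}\mu(\lambda)^2=0$. Equality requires the top degree in each cycle with $\mu(\lambda)<0$, and degree zero in each cycle with $\mu(\lambda)>0$.

We may thus put $p_\mu=-1$ in the first case and $p_\mu=0$ in the second. At the same time the factors preceding $H$ are replaced by the constant $\prod_{\mu(\lambda)<0}(-a_\mu s^\mu)^{-\mu(\lambda)}$. The matrix $\Phi'$ becomes
$$
K'=K_\lambda+\sum_{\mu(\lambda)=0}p_\mu\,\bar\mu\otimes\bar\mu,
$$
which annihilates $\lambda$. In a basis consisting of $\lambda$ and vectors orthogonal to it, we find
$$
H=\frac{\sum_{\mu(\lambda)<0}|\mu(\lambda)|}{K(\lambda,\lambda)}\cdot\frac{\det K'|_{\lambda^\perp}}{\det K|_{\lambda^\perp}} .
$$
The remaining $p_\mu$ occur only in products over independent sets, and nonempty products of this kind have mean zero. Hence
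$$
I_\lambda=\Big(\sum_{\mu(\lambda)<0}|\mu(\lambda)|\Big)\,h_w(\lambda)\prod_{\mu(\lambda)<0}(-a_\mu s^\mu)^{-\mu(\lambda)},
$$
as required.

It remains to prove finiteness. The circuits lie on finitely many rays. So do the $\lambda$ with $h_w(\lambda)\ne0$, since the weights vanishing on such a $\lambda$ must span a hyperplane. The numbers $g_w$ and $h_w$ are rational and homogeneous of degree $-2$.

Each $s$ is a torsion point times $e^{y}$, where $y$ is $W$-invariant and $Ky=-\log z$. So each product in (1.10) is a root of unity times a monomial $u$. The right side of (1.10) is therefore a finite rational combination of terms $\mathrm{Li}_2(\omega u)$, with $\omega$ a root of unity.

Its Taylor coefficients are rational, because those of $L$ are. We may therefore average over the Galois conjugates of the $\omega$. The identity $\sum_{\omega^n=1}\mathrm{Li}_2(\omega u)=\mathrm{Li}_2(u^n)/n$ and Möbius inversion then give a finite sum $\sum c_u\mathrm{Li}_2(u)$. This completes the proof.

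## 5. The Determinant and an Integral Analogue.

**Proof of (1.9) and (1.10).** Take the rational numbers $c_u$ of §4, and put
$$
\Pi(a)=\prod_u(u;q)_\infty^{c_u},\qquad b(a)=\frac{\Pi(a)}{\Pi(qa)}=\prod_u(u;q)_{|u|}^{c_u},\qquad\rho=D/\Pi .
$$
Write $\log(\det B/b)=\sum_{n\ge1}r_n$, where $r_n$ is homogeneous of degree $n$ in $a$, with coefficients in $R$. By (2.8),
$$
\log\rho=\sum_{n\ge1}\frac{r_n}{1-q^n}.\tag{5.1}
$$

Let $q=\zeta$ have order $m$. Then
$$
b(a)b(\zeta a)\cdots b(\zeta^{m-1}a)=\prod_u(1-u^m)^{|u|c_u}.
$$
By (3.3) and (4.1), this equals the corresponding product for $\det B$. Taking logarithms gives $m\sum_{m\mid n}r_n=0$ at $q=\zeta$. So $r_n$ vanishes at every $n$-th root of unity, and *the coefficients of (5.1) are Laurent polynomials in $q$.*

Let $e$ be a common denominator of the $c_u$. Then $(\det B/b)^e=U_1/U_2$, with $U_1,U_2\in R[a]$ equal to 1 at $a=0$. Hence there is a constant $C$ such that all powers of $q$ in $r_n$ have exponents in $[-Cn,Cn]$. The same holds for the Laurent polynomial $r_n/(1-q^n)$, and so for the part of degree $n$ in $\rho^e$.

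Fix an integer $l>2C$. Iterating the difference equation for $\rho^e$ gives
$$
\rho^e(a)\prod_{j=0}^{l-1}U_2(q^ja)=\rho^e(q^la)\prod_{j=0}^{l-1}U_1(q^ja).\tag{5.2}
$$
In degree $n$, the exponents of $q$ on the left are at most $Cn+O(1)$. Those on the right are at least $(l-C)n-O(1)$. So both sides vanish in all large degrees, and $\rho^e\in\mathcal R$.

Next we show that the $c_u$ are integers. For fixed $0<q<1$, the function $D=\prod_{j\ge0}\det B(q^ja)$ is meromorphic in $a$ and $z$. Write $u=u_0^n$, where the monomial $u_0$ is not a proper power. Take $j$ large and prime to $n$. Since $D^e=\rho^e\Pi^e$, the order of $D$ along the hypersurface $u_0=q^{-j/n}$ is
$$
c_u+c_{u^2}+c_{u^3}+\cdots.
$$
All these sums are therefore integers, and descending induction shows that each $c_u$ is an integer.

We may thus take $e=1$, so that $\rho\in\mathcal R$. This proves (2.5), and with it (1.9) and (1.10).

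The argument also bounds the degree of the polynomial (5.2) in terms of $B$. So $\rho$ is determined by finitely many Taylor coefficients of $D$.

Slater's transformation takes the following form. Choose $x_1,\dots,x_N$ with $\det[\Theta_{f_i}(x_j)]\ne0$. Let $\Lambda_j$ be the combination of the $\Theta_{f_i}$ with $\Lambda_j(x_k)=\delta_{jk}$. Then, for every $f$ of parity $\epsilon$,
$$
S_f(x)=\sum_{j=1}^NS_f(x_j)\Lambda_j(x).\tag{5.3}
$$
By (1.9), the series $S_{f_1},\dots,S_{f_N}$ are linearly independent for generic $a$. So no expansion with fewer terms holds for all $f$.

Since (2.5) has coefficients rational in $q$, we may also replace $q$ by $1/q$ in it. This turns $(v;q)_\infty$ into $1/(qv;q)_\infty$. Let $\vartheta_1,\dots,\vartheta_N$ be holomorphic functions on $T$ satisfying
$$
\vartheta(x)=(-1)^{K(\lambda,\lambda)}q^{Q(-\lambda)}z^\lambda x^{K\lambda}\vartheta(xq^\lambda).
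$$
The integral of $F\vartheta$ over the compact torus is unchanged when $F$ is replaced by $\tau_\lambda F$, with $\tau_\lambda$ taken in base $1/q$. So it depends only on the class of $F$. Rescaling $a$ to $a/q$, we obtain, for $|a_\mu|<1$,
$$
\det_{i,j}\int\frac{f_i(x)\vartheta_j(x)\,dx}{\prod_\mu(a_\mu x^\mu;q)_\infty}=\frac{\rho(a/q,z,1/q)}{\prod_u(q^{1-|u|}u;q)_\infty^{c_u}}\;\det_{i,j}\int f_i\vartheta_j\,dx .\tag{5.4}
$$
Under (1.11) the factor on the right is simply $\prod_u(u;q)_\infty^{-c_u}$. For the series (1.3) this is the Askey–Wilson integral.

## 6. An Analogue of Bailey's Sum for $G_2$.

We first determine $\rho$ under the hypothesis (1.11).

**Proof of (1.12).** Put $a=qt$. The coefficient of each $t^d$ in $\mathsf S$ is a rational function of $q$, and we examine it at $q=0$ and at $q=\infty$.

Expand in powers of $q$. For an exponent $\xi$ of $f_i$, the term $\tau_\lambda(Ex^\xi)$ has order at least
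$$
Q(\lambda)+\xi(\lambda)-\sum_{\mu(\lambda)<0}\binom{|\mu(\lambda)|}2 .
$$
This is the left side of (1.11), and so it is positive for $\lambda\ne0$. Hence $S_{f_i}=f_i+O(q)$ and $\Theta_{f_i}=f_i+O(q)$. The $f_i$ are linearly independent, so $\mathsf S=I+O(q)$.

The same estimate gives $Q(\lambda)+\xi(\lambda)>0$ for $\lambda\ne0$. It follows that distinct exponents of the $f_j$ are incongruent modulo $KY$. Indeed, if $\xi$ and $\xi+K\lambda$ both occurred, the inequalities at $(\xi,\lambda)$ and $(\xi+K\lambda,-\lambda)$ would add up to $0>0$.

Thus $\mathsf S_{ij}$ is a fixed rational multiple of the coefficient of one class $[x^\xi]$ in $[Ef_i]$. By (2.3), reducing a monomial to this class introduces only a nonpositive power of $q$. The coefficients of $E$ in the variables $t$ are bounded as $q\to\infty$. So those of $\mathsf S$ are bounded too.

Each coefficient of $\log D$ therefore vanishes at $q=0$ and is bounded at $q=\infty$. The right side of (1.12) is $\prod_u(qu(t,z);q)_\infty^{c_u}$, and its logarithm has the same two properties. By §5 the difference of the two logarithms has Laurent polynomial coefficients in $q$. It must then be zero, which proves (1.12).

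For the series (1.2), condition (1.11) reads $j<m$. In (1.10) the identity contributes $\sum_{i,j}\mathrm{Li}_2(a_ia_j)-2\mathrm{Li}_2(a_1\cdots a_{2m})$, and the reflection contributes $\sum_i\mathrm{Li}_2(a_i^2)$. We recover (1.4).

Now take the root system $G_2$, with $n\ge4$ copies of the orbit of short roots. Here $x_1x_2x_3=1$, the weights are $x_j^{\pm1}$, and $W$ is generated by the permutations of the $x_j$ and by $x\mapsto x^{-1}$. The series are
$$
S_f(x)=\sum_{\substack{\lambda\in\mathbb Z^3\\ \lambda_1+\lambda_2+\lambda_3=0}}f(xq^\lambda)\prod_{j=1}^3q^{n\lambda_j^2/2}x_j^{n\lambda_j}\prod_{i=1}^n(a_ix_jq^{\lambda_j},a_iq^{-\lambda_j}/x_j;q)_\infty .
$$
The $f_i$ are the alternating sums of $x^\xi=x_1^{k_1}(x_1/x_3)^{k_2}$, where $k_1,k_2\ge1$ and $k_1+2k_2<n$. So $N=\lfloor(n-2)^2/4\rfloor$.

We have $\frac14\sum_\mu|\mu(\lambda)|=n\max_j|\lambda_j|$. The unit ball of $\max_j|\lambda_j|$ is the hexagon whose vertices are the permutations of $(1,0,-1)$. At these vertices every exponent of the $f_i$ takes values of modulus less than $n$. Hence (1.11) holds for every $n$.

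Write $[u]=\mathrm{Li}_2(u)$ and $A=a_1\cdots a_n$. Let $p_k=\sum_i[a_i^k]$, and multiply these symbols by the rule $[u][u']=[uu']$. The set $T_0$ is defined by $s_1^n=s_2^n=s_3^n$. The sums over $s$ in (1.10) are as follows.

| Class of $w$ | Size | $\epsilon$ | Fixed points in $T_0$ | Contribution |
|---|---|---|---|---|
| identity | 1 | $+$ | $3n^2$ | $6np_1^2+2p_1^3-6n[A^2]$ |
| reflection fixing $(x,x,x^{-2})$ | 3 | $-$ | $3n$ | $4p_1^2+2p_1p_2-4[A^2]$ |
| reflection fixing $(x,x^{-1},1)$ | 3 | $-$ | $n$ | $2np_1+2p_1^2-4[(-1)^nA]$ |
| $x\mapsto x^{-1}$ | 1 | $+$ | $1$ ($n$ odd), $4$ ($n$ even) | $6p_1$ ($n$ odd), $6p_2$ ($n$ even) |
| order 3 | 2 | $+$ | $3$ | $2p_3$ |
| order 6 | 2 | $+$ | $1$ | $6p_1$ |

In the first row, the primitive circuits are the opposite pairs, with $g=2/(3n)$, and the triples of sum zero, with $g=1/(3n^2)$. The six permutations of $(1,0,-1)$ have $h=1/(3n)$.

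In the next two rows $V_w$ is a line and $h=1/K(\lambda,\lambda)$. The generators of $Y_w$ are $\frac12(1,1,-2)$ and $\frac12(1,-1,0)$ respectively. In the last three rows $V_w=0$, and the contribution is $\sum_s\sum_\mu[a_\mu s^\mu]$.

We add the rows with their sizes and signs, divide by 12, and use $[-A]=\frac12[A^2]-[A]$. With $\alpha=\lfloor n/2\rfloor-1$ and $\beta=\lceil n/2\rceil-2$, formula (1.12) becomes
$$
\begin{aligned}
\frac{\det[S_{f_i}(x^{(j)})]}{\det[\Theta_{f_i}(x^{(j)})]}={}&(q^{1-n}A;q)_\infty^{(-1)^n}\prod_{i<j<k}(a_ia_ja_k/q^2;q)_\infty\\
&\times\frac{\prod_{i\le j}(a_ia_j/q;q)_\infty^{\alpha}\,\prod_{i<j}(a_ia_j/q;q)_\infty^{\beta}}{(q^{1-2n}A^2;q)_\infty^{\alpha}\,\prod_i(a_i;q)_\infty^{\alpha}},
\end{aligned}\tag{6.1}
$$
for arbitrary points $x^{(1)},\dots,x^{(N)}$ at which the denominator on the left is nonzero.

For $n=4$ this is Gustafson's sum [9]. For $n\ge5$ it appears to be new. By (1.9) and (5.4), it also evaluates the corresponding determinants of Ramanujan integrals over the plane and of Askey–Wilson integrals over the torus.
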